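# Abelian varieties over Q with bounded wild ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level of an abelian variety over $\mathbf Q$ measures the deepest ramification that occurs at each prime. For every positive integer $N$ we show that a non-zero abelian variety of level dividing $N$ exists if and only if $X_0(N)$ has positive genus. We classify the abelian varieties of level dividing 20 or 24, and show that 20 is the smallest level of an abelian variety that is not semi-stable. Under the Generalized Riemann Hypothesis we determine all minimal levels, fractional ones included. Exactly one of them is not an integer. It belongs to the Jacobian of $y^2+y=x^5$.

## 1. Introduction.

Schoof [18] determined the primes $l$ for which every semi-stable abelian variety over $\mathbf Q$ with good reduction outside $l$ is zero. They are the primes for which $X_0(l)$ has genus 0. He also solved the problem in which semi-stability is only required over a tame extension. There the answer is given by $X_0(l^2)$. In this paper we extend both theorems to all the curves $X_0(N)$. This requires us to allow wild ramification and several bad primes.

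Let $A$ be an abelian variety over $\mathbf Q$ and let $l$ be a prime. The *depth* $r_l$ of $A$ at $l$ is the infimum of the $u>0$ for which the $u$-th ramification group at $l$, in the upper numbering, acts trivially on $T_pA$. It does not depend on the prime $p\ne l$. The *level* of $A$ is
$$
N(A)=\prod_l l^{a_l},\qquad a_l=\begin{cases}0&\text{if the reduction at $l$ is good,}\\ 1&\text{if it is bad and semi-stable,}\\ 2+2r_l&\text{otherwise.}\end{cases}
$$
The exponents are rational numbers, and divisibility of levels is defined by comparing them. The level is unchanged by isogenies and by taking powers. For an elliptic curve it is the conductor, and the level of $J_0(N)$ divides $N$. Schoof's two theorems are the cases $N=l$ and $N=l^2$ of our first result.

**Theorem 1.1.** *Let $N$ be a positive integer. Every abelian variety over $\mathbf Q$ of level dividing $N$ is zero if and only if $X_0(N)$ has genus 0, that is, if and only if $N\le 10$ or $N=12$, 13, 16, 18 or 25.*

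The integers $N$ that are not squarefree and for which $X_0(N)$ has genus 1 are 20, 24, 27, 32, 36 and 49. The three prime powers were treated by Verhoek [24]. We deal with the others. We write GRH for the Generalized Riemann Hypothesis.

**Theorem 1.2.** *Let $N=20$ or $24$. Every abelian variety over $\mathbf Q$ of level dividing $N$ is isogenous to a power of $J_0(N)$. Under GRH the same holds for $N=36$.*

Levels need not be integers, so Theorem 1.1 leaves room for abelian varieties of small fractional level. Without any hypothesis we prove the following.

**Theorem 1.3.** *(i) A non-zero abelian variety over $\mathbf Q$ with good reduction outside 2 has depth at least $5/4$ at 2.*

*(ii) An abelian variety $A$ over $\mathbf Q$ that is not semi-stable satisfies $N(A)\ge20$. Equality holds only when $A$ is isogenous to a power of $J_0(20)$.*

Let $J$ be the Jacobian of the curve $y^2+y=x^5$. Its level is $5^{5/2}$, and no integer dividing $5^{5/2}$ gives a modular curve of positive genus. Under GRH this is the only minimal level that the curves $X_0(N)$ do not account for.

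**Theorem 1.4.** *Assume GRH.*

*(i) Every abelian variety over $\mathbf Q$ of level dividing $5^{5/2}$ is isogenous to a power of $J$.*

*(ii) The levels of non-zero abelian varieties over $\mathbf Q$ that are minimal for divisibility are the primes other than 2, 3, 5, 7, 13 and the numbers*
$$14,\ 15,\ 20,\ 21,\ 24,\ 26,\ 27,\ 32,\ 35,\ 36,\ 39,\ 49,\ 50,\ 5^{5/2},\ 65,\ 91,\ 169.$$

We have not been able to remove GRH from Theorem 1.4. In part (ii) it is needed only for the levels $2^a$ with $9/2\le a<5$, for $2\cdot3^b$ with $2<b<3$ and for $5^c$ with $2<c<5/2$. In these ranges our root discriminants can exceed the limit $4\pi e^\gamma=22.38\ldots$ of the classical unconditional bounds.

The case $N=1$ of Theorem 1.1 is the theorem of Fontaine [9] and Abrashkin [1]. Brumer and Kramer [2] proved the cases $N=2,3,5,7$, and Schoof [18] added $N=4,9,13,25$. We use his results for $N=7$, 13 and 25. Calegari [5] proved the cases $N=6$ and 10 under GRH. The idea of bounding the depth is due to Verhoek [24]. He showed that an abelian variety of level dividing 27 is isogenous to a power of $J_0(27)$. Under GRH he proved the same statement for 32, which covers $N=8$ and 16. We know of no earlier treatment of $N=12$ or 18. Classifications in the semi-stable case are found in [18, 19, 20] for $N=11,15,23$ and in [6] for $N=19$.

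The conductor of $A$ is at most $N(A)^{\dim A}$. Mestre's bound [13], which assumes the standard conjectures on $L$-functions, therefore predicts $N(A)>10$ for $A\neq0$. Theorems 1.1 and 1.3 give $N(A)\ge11$ unconditionally.

We work with the 2-torsion points, even when the reduction at 2 is bad. As in [9] and [18], discriminant bounds control the field that they generate. We then study the $\mathbf Z_2$-algebra spanned by the Galois action on the Tate module. Its reduction modulo 2 is controlled by the same field, a device borrowed from Faltings [8]. Two further ideas come from Brumer and Kramer [2, 3]: to exploit a prime that does not split, and to generate the Galois group by an inertia element and a complex conjugation.

Section 2 contains the ramification bounds, and section 3 the criteria that turn them into statements about abelian varieties. In section 4 we study the relevant number fields. Theorems 1.1 and 1.2 are proved in section 5. The proof of Theorem 1.3 is completed in section 6, and Theorem 1.4 is proved in section 7.

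## 2. The level and the field of 2-torsion points.

Put $G={\rm Gal}(\overline{\mathbf Q}/\mathbf Q)$. For each prime $l$ fix a decomposition group $G_l$. Its ramification groups $G_l^u$ are numbered as in [21, Ch. IV], so that $G_l^0$ is the inertia group. The *breaks* at $l$ of a Galois extension are the $u\ge0$ at which the image of $G_l^u$ jumps. Ramification at infinity is always allowed.

We use two standard facts.

- For a finite extension $K$ of $\mathbf Q_l$ or $\mathbf Q_l^{\rm nr}$ with Herbrand function $\psi$, we have $G_l^u\cap G_K=G_K^{\psi(u)}$.
- Over a 2-adic field with ramification index $e$ and uniformizer $\pi$, the square root of $\pi$ has break $2e$. The square root of a unit has break at most $2e-1$, with equality for $1+\pi$.

By [11, §§3–4] there is a smallest extension $K_l$ of $\mathbf Q_l^{\rm nr}$ over which $A$ is semi-stable. It is Galois over $\mathbf Q_l$, and an element of $G_l^0$ fixes it precisely when it acts unipotently on $T_pA$ for $p\ne l$. If $A$ is not semi-stable at $l$, then $r_l$ is the largest break of $K_l$.

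The first lemma is essentially contained in [24].

**Lemma 2.1.** *Let $f$ be a newform of weight 2, level $M$ and character $\varepsilon$, and let $A_f$ be its abelian variety. Then $M$ and ${\rm cond}(\varepsilon)^2$ divide $N(A_f)$. If $\varepsilon=1$, then $N(A_f)=M$.*

**Proof.** Fix primes $l\ne p$. The representation $T_pA_f\otimes\overline{\mathbf Q}_p$ is the sum of the 2-dimensional representations $\rho$ attached to the conjugates of $f$. By [7], each of them satisfies
$$v_l(M)={\rm codim}\,\rho^{G_l^0}+\int_0^\infty{\rm codim}\,\rho^{G_l^u}\,du .$$
On $G_l^0$ the determinant of $\rho$ is a conjugate of $\varepsilon$.

If $A_f$ is semi-stable at $l$, then $v_l(M)=a_l$ and $\varepsilon$ is unramified at $l$. Otherwise $v_l(M)\le2+2r_l$, and the conductor exponent of $\varepsilon$ is at most $1+r_l$. In this second case some element of $G_l^{r_l}$ is not unipotent on some $\rho$. If $\varepsilon=1$, that element has determinant 1 and hence no fixed vector. So $v_l(M)=2+2r_l$. This proves the lemma.

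**Proposition 2.2.** *Let $A$ be an abelian variety over $\mathbf Q$ of depth $r$ at 2.*

*(i) If the reduction at 2 is good, then $G_2^u$ acts trivially on $A[2]$ for $u>1$.*

*(ii) If it is semi-stable, then for $u>1$ the elements of $G_2^u$ that fix $\sqrt2$ act trivially on $A[2]$.*

*(iii) In all cases $G_2^u$ acts trivially on $A[2]$ for $u>2+r$. This also holds for $u=2+r$ if $r>0$ or if $A$ has potentially good reduction at 2.*

**Proof.** Let $K$ be the completion of $K_2$, with ring of integers $O$, uniformizer $\pi$ and absolute ramification index $e$. We use Raynaud's uniformization and his decomposition of the period lattice [16, §4]. We have $A(\overline K)=E(\overline K)/Y$. Here $E$ is an extension of an abelian scheme by a split torus over $O$, and $Y\subset E(K)$ is a lattice. It is zero precisely when $A$ has good reduction over $K$.

A point of $A[2]$ is represented by an $x$ with $2x=y\in Y$. Write $y=y_0+\lambda(\pi)$, where $y_0\in E(O)$ and $\lambda$ is a cocharacter of the torus. Then $x_0=x-\lambda(\sqrt\pi)$ satisfies $2x_0=y_0$. So $(x_0,1)$ is a point of
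$$\{(z,k)\in E\times\mathbf Z: 2z=ky_0\}\,/\,\mathbf Z\cdot(y_0,2).$$
This is an extension of $\mathbf Z/2\mathbf Z$ by $E[2]$. It is finite flat over $O$ and killed by 2. By Fontaine's theorem [9, Thm. A], the group $G_K^v$ acts trivially on its points for $v>2e-1$.

Therefore, for $v>2e-1$, an element of $G_K^v$ acts trivially on $A[2]$ as soon as it fixes $\sqrt\pi$. This condition is automatic for $v>2e$, and it is not needed when $Y=0$. Taking $e=1$ and $\pi=2$ gives (i) and (ii).

For $u>r$ the group $G_2^u$ fixes $K$. So it equals $G_K^v$ with $v=\psi(r)+e(u-r)$. Since $\psi(r)>0$ when $r>0$, part (iii) follows.

**Definition 2.3.** Let $N=\prod l^{a_l}$, where each $a_l$ is 0, 1 or a rational number $\ge2$. Let $L_N$ be the largest Galois extension of $\mathbf Q$ with the following properties.

- At an odd prime $l$, it is unramified if $a_l=0$. Its inertia group has order at most 2 if $a_l=1$. Its breaks are at most $a_l/2-1$ if $a_l\ge2$.
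- At 2, its breaks are at most 1 if $a_2=0$, and at most 2 if $a_2=2$. If $a_2=1$, the elements in Proposition 2.2 (ii) act trivially on it. If $a_2>2$, the group $G_2^{1+a_2/2}$ acts trivially on it.

Put $\Gamma_N={\rm Gal}(L_N/\mathbf Q)$. If $N$ divides $N'$, then $L_N\subset L_{N'}$.

Let $L$ be a finite Galois extension of $\mathbf Q$, and let $D^u$ be the image of $G_l^u$ in its Galois group. The root discriminant $\delta_L$ is given by
$$v_l(\delta_L)=1-\frac1{\#D^0}+\int_0^\infty\Big(1-\frac1{\#D^u}\Big)du.\tag{1}$$

**Corollary 2.4.** *If $N(A)$ divides $N$, then $\mathbf Q(A[2])\subset L_N$. Every finite Galois extension $L\subset L_N$ of $\mathbf Q$ satisfies $\delta_L<4\sqrt N$.*

**Proof.** At an odd prime of semi-stable reduction, inertia acts on $T_2A$ through a procyclic group whose elements satisfy $(\sigma-1)^2=0$; see [11]. Its image on $A[2]$ therefore has order at most 2. The other conditions follow from the definition of the depth and from Proposition 2.2. Formula (1) gives $v_l(\delta_L)\le a_l/2$ for odd $l$ and $v_2(\delta_L)<2+a_2/2$, as required.

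## 3. Three criteria.

For an abelian variety $A$ of dimension $g$ put $T=T_2A$ and $V=T\otimes\mathbf Q_2$. Let $R\subset{\rm End}(T)$ be the $\mathbf Z_2$-span of the image of $G$. Let $\Gamma(A)$ be the image of $G$ in $(R/2R)^*$.

**Proposition 3.1.** *(i) Under left multiplication, $R/2R$ is a Galois submodule of $B[2]$ for some $B$ isogenous to a power of $A$. In particular, $\Gamma(A)$ is a quotient of $\Gamma_N$ when $N(A)$ divides $N$.*

*(ii) A subset of $G$ that maps onto $\Gamma(A)$ spans $R$ over $\mathbf Z_2$.*

**Proof.** For large $k$, the module $R$ is saturated in $R+2^k{\rm End}(T)$. The latter is a Galois stable lattice in ${\rm End}(V)\cong V^{2g}$. So it is the Tate module of a variety $B$ isogenous to $A^{2g}$. This gives (i). Part (ii) is Nakayama's lemma.

By Faltings [8], the module $V$ is semisimple. So $R\otimes\overline{\mathbf Q}_2$ is the product of the algebras ${\rm End}(W)$, where $W$ runs through the distinct irreducible constituents of $V\otimes\overline{\mathbf Q}_2$.

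**Proposition 3.2.** *Let $A$ be simple.*

*(i) The irreducible constituents of $T_pA\otimes\overline{\mathbf Q}_p$ all have the same dimension $d$. It is even and independent of $p$.*

*(ii) Suppose that $d\le3$ and that $N(A)$ divides $N$, where $N=16$, 20, 24 or 36. Then $A$ is isogenous to a factor of $J_0(N)$.*

**Proof.** Let $D={\rm End}_{\mathbf Q}(A)\otimes\mathbf Q$. Let its center $E$ have degree $m$, and put $[D:E]=s^2$. The module $T_pA\otimes\mathbf Q_p$ is free over $E\otimes\mathbf Q_p$. By [8] it is semisimple with commutant $D\otimes\mathbf Q_p$. Over $\overline{\mathbf Q}_p$ it therefore has $m$ distinct constituents, each of multiplicity $s$ and dimension $d=2g/(ms)$. The Lie algebra of $A$ is a vector space over $D$, so $ms^2$ divides $g$. Hence $2s$ divides $d$, which gives (i).

If $d\le3$, then $s=1$ and $m=g$, so $A$ is of ${\rm GL}_2$-type. By Ribet [17] and Khare–Wintenberger [12], every simple abelian variety of ${\rm GL}_2$-type over $\mathbf Q$ is isogenous to some $A_f$. By Lemma 2.1 the level of $f$ divides $N$, and the conductor of its character divides 4 or 6. The character is even, so it is trivial. This proves the proposition.

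For $l=3$ or 5, the numbers $-1$, 2 and $l$ are independent in $\mathbf Q_2^*$ modulo squares. So 2 does not split in $\mathbf Q(i,\sqrt2,\sqrt l)$. Burnside's basis theorem then gives the following.

$(*)$ *Let $l=3$ or 5. The group $G_2$ maps onto the Galois group of every pro-2 extension of $\mathbf Q$ that is unramified outside $2l$.*

**Proposition 3.3.** *Let $l=3$ or 5, and let $A$ have good reduction outside $2l$.*

*(i) If $G$ acts on $T$ through a pro-2 group, then $A$ has potentially good reduction at 2.*

*(ii) If $A$ has good reduction at 2, then the Galois module $T$ has no non-zero direct summand on which $G$ acts through a pro-2 group.*

**Proof.** Let $T'$ be a direct summand of $T$ on which $G$ acts through a pro-2 group. We claim that the $G_2$-module $T'\otimes\mathbf Q_2$ has no non-zero quotient on which $G_2^0$ has finite image.

By $(*)$ such a quotient would be a $G$-module. Its determinant is unramified outside $2l$. It has finite image on $G_2^0$, and by local class field theory also on $G_l^0$. So it has finite order, by the Kronecker–Weber theorem. This is impossible, because the Frobenius eigenvalues at a good prime $q$ have absolute value $\sqrt q$. The claim follows.

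In the notation of the proof of Proposition 2.2, the $G_K$-coinvariants of $V$ map onto $Y\otimes\mathbf Q_2$. In case (i) they vanish by the claim. So $Y=0$.

In case (ii), Tate's theorem [22] shows that $T'$ comes from a 2-divisible group $\mathcal G$ over $\mathbf Z_2$. The group scheme $\mathcal G[2]$ is filtered by finite flat group schemes of order 2. These are isomorphic to $\mathbf Z/2\mathbf Z$ or $\mu_2$ by [23]. The claim shows that $\mathcal G$ has no étale quotient, so $\mathbf Z/2\mathbf Z$ does not occur. The same argument for the dual abelian variety shows that $\mu_2$ does not occur. Hence $T'=0$, as required.

## 4. Discriminant bounds and class field theory.

By Poitou [15], a totally complex field of degree $n$ satisfies $\log\delta\ge\gamma+\log4\pi-6.8605\,n^{-2/3}$. This gives the first four entries below. The last three assume GRH. They are taken from Odlyzko [14, Table 1] and are also used in [5].

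| degree at least | 48 | 144 | 288 | 480 | 280 (GRH) | 1000 (GRH) | 2400 (GRH) |
|---|---|---|---|---|---|---|---|
| $\delta$ exceeds | 13.3 | 17.4 | 19.1 | 20.0 | 24.258 | 29.094 | 31.645 |

With Corollary 2.4 we obtain these bounds.

| $N$ | $2^{9/2}$ | 18 | 20 | 24 | 36 (GRH) |
|---|---|---|---|---|---|
| $4\sqrt N$ at most | 19.03 | 16.98 | 17.89 | 19.60 | 24 |
| $[L_N:\mathbf Q]$ less than | 288 | 144 | 288 | 480 | 280 |

In this section $K$ denotes the largest Galois 2-extension of $\mathbf Q$ inside $L_N$.

We need three breaks at 2. The field $\mathbf Q(\zeta_{16})$ has breaks 1, 2 and 3. The element $\sqrt{1+i}$ has break 4 over $\mathbf Q_2(i)$, which corresponds to $1+3/2=5/2$ over $\mathbf Q_2$. The element $\sqrt{1+\sqrt{-2}}$ has break 3 over $\mathbf Q_2(\sqrt{-2})$, which corresponds to $2+1/2=5/2$ over $\mathbf Q_2$.

**Lemma 4.1.** *For $N=16$ we have $[K:\mathbf Q]\le8$. For $N=2^{9/2}$ we have $[K:\mathbf Q]=16$ and $\delta_K=2^{27/8}<10.4$.*

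**Proof.** The prime 2 ramifies in every quadratic subfield of $K$, so it is totally ramified in $K$. The residue field is $\mathbf F_2$, so every jump in the ramification filtration has order 2. Thus $[K:\mathbf Q]=2^k$, where $0<u_1<\dots<u_k$ are the breaks.

The number $u_j$ is the last break of a Galois subextension of degree $2^j$. Choose an irreducible complex representation of its Galois group that is non-trivial on the last ramification group. Its dimension $t$ is a power of 2 with $t^2<2^j$. Its Swan conductor $tu_j$ is an integer [21, Ch. VI]. So $u_1,u_2\in\mathbf Z$, while $u_3,u_4\in\frac12\mathbf Z$ and $u_5\in\frac14\mathbf Z$.

It follows that $u_4\ge3$ and $u_5\ge13/4$ whenever these breaks exist. So $k\le3$ for $N=16$, and $k\le4$ for $N=2^{9/2}$. In the second case $K=\mathbf Q(\zeta_{16},\sqrt{1+i})$, with breaks $1,2,5/2,3$. Formula (1) gives $\delta_K$.

Let $c$ be a complex conjugation. Let $\sigma\in G_3^0$ generate the tame inertia group, and let $\varphi\in G_3$ be a Frobenius element that fixes $\sqrt3$.

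**Lemma 4.2.** *For $N=24$, either $K=\mathbf Q(\zeta_{24})$, or $[K:\mathbf Q]=16$ and $\delta_K<11.7$. In both cases every element of ${\rm Gal}(K/\mathbf Q)$ has the form $c^a\varphi^j\sigma^k$ with $a,k\in\{0,1\}$.*

**Proof.** The field $K$ contains $F=\mathbf Q(\zeta_{24})$ and is unramified over it outside 2. Put $U={\rm Gal}(F/\mathbf Q)=\mathbf F_2^3$, with coordinates $x,y,z$ describing the action on $i,\sqrt2,\sqrt3$. Then
$$c=(1,0,0),\qquad\sigma=(0,0,1),\qquad\varphi=(1,1,0).$$
If $K=F$ there is nothing more to prove. Assume that $K\neq F$.

Let $X$ be the group of $G$-invariant characters $\chi:{\rm Gal}(\overline{\mathbf Q}/F)\to\mathbf F_2$ that are unramified outside 2. Each $\chi$ defines a quadratic form $q_\chi(h)=\chi(h^2)$ on $U$, whose polar form is $\chi([h,h'])$. The map $\chi\mapsto q_\chi$ is additive. It is injective, because $F$ contains every quadratic field that is unramified outside 6.

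The form $q_\chi$ vanishes on $c$ and on $\sigma$, and its polar form vanishes on $(\varphi,\sigma)$. So $q_\chi$ lies in the span of $y^2$, $xy$ and $(x+y)z$.

For $\alpha\in\mathbf Q(\sqrt a)$ of norm $b$, the element $h^2$ moves $\sqrt\alpha$ exactly when $h$ moves both $\sqrt a$ and $\sqrt b$. So these three forms belong to the Kummer characters $\chi_1,\chi_2,\chi_3\in X$ of
$$2+\sqrt2,\qquad 1+i,\qquad 1+\sqrt{-2}.$$
These characters are therefore a basis of $X$.

The character $\chi_1$ is non-trivial on $G_2^3$. The characters $\chi_2$ and $\chi_3$ are trivial on $G_2^3$ and non-trivial on $G_2^{5/2}$. Hence the only non-zero element of $X$ that can factor through ${\rm Gal}(K/F)$ is $\chi_2+\chi_3$. Its form is $q=xy+xz+yz$. So $K$ contains a unique Galois extension $K'$ of $\mathbf Q$ that is quadratic over $F$, and its group is described by $q$.

Suppose that $K\ne K'$. Choose a Galois extension $K''\subset K$ of $\mathbf Q$ that is quadratic over $K'$. Put $Z={\rm Gal}(K''/K')$ and $\Phi={\rm Gal}(K''/F)$. The vector $(1,1,1)$ lies in the radical of the polar form of $q$, and $q(1,1,1)=1$. A lift $w$ of it is therefore central modulo $Z$. So $w^2$ is central, and $\Phi=\langle w^2,Z\rangle$ is central too.

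The group $\Phi$ is also generated by $Z$ and a commutator $[h,h']$, and $[h,h']^2=[h^2,h']=1$. So $\Phi$ is central of type $(2,2)$. This gives two independent elements of $X$ that factor through ${\rm Gal}(K/F)$, a contradiction.

Thus $K=K'$. Since $q(\varphi)=1$, the element $\varphi^2$ generates ${\rm Gal}(K/F)$. This gives the description of the elements. At 2 we have $\#D^0\le8$, with $\#D^u\le4$ for $u>1$ and $\#D^u\le2$ for $u>2$. By (1), $\delta_K\le2^{11/4}\sqrt3<11.7$. This proves the lemma.

Let $\eta=(1+\sqrt5)/2$ and put
$$F_{18}=\mathbf Q(\zeta_3,i,\sqrt2,\sqrt{1-\zeta_3}),\qquad F_{10}=\mathbf Q(\sqrt5,i,\sqrt2,\sqrt\eta).$$
These fields arise by adjoining the square roots of all units of $\mathbf Z[\frac16,\zeta_3]$ and of $\mathbf Z[\frac12,\eta]$ respectively. So they are Galois of degree 16 over $\mathbf Q$. Locally at 2 they are generated over an unramified field by $\sqrt2$ and square roots of units. Hence $F_{18}\subset L_{18}$ and $F_{10}\subset L_{10}$. The ramification index of 3 in $F_{18}$ is 4.

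**Proposition 4.3.** *For $N=2^{9/2}$, 18, 20 and 24, the group $\Gamma_N$ is a 2-group. Under GRH the same holds for $N=36$.*

**Proof.** In every case $[K:\mathbf Q]\ge8$, so $[L_N:K]<60$. The group ${\rm Gal}(L_N/K)$ is therefore solvable. By the maximality of $K$ it has no quotient of order 2. Suppose that it is not trivial. Then there is a Galois extension $M\subset L_N$ of $\mathbf Q$ for which $H={\rm Gal}(M/K)$ is a non-trivial elementary abelian group of odd order.

**Case $N=2^{9/2}$.** The residue field of $K$ at 2 is $\mathbf F_2$, so $M/K$ is unramified. Then $M$ has degree at least 48 and $\delta_M=\delta_K<10.4$. This contradicts the table.

In the other cases let $l$ be the odd prime dividing $N$. By the Kronecker–Weber theorem, every abelian 2-extension of $\mathbf Q$ in $L_N$ lies in $\mathbf Q(\zeta_8,\sqrt l)$. So the cyclic ones are at most quadratic. This has two consequences.

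(a) *If $M/K$ is unramified at $l$, then it is unramified everywhere.* By $(*)$ the field $K$ has one prime over 2. Its inertia field is cyclic over $\mathbf Q$, hence equal to $\mathbf Q(\sqrt{-3})$ or $\mathbf Q(\sqrt5)$. So the residue field is $\mathbf F_4$. Its multiplicative group is generated by the global unit $\zeta_3$ or $\eta$. Class field theory now gives (a).

(b) *The order of $H$ is not prime, so $\#H\ge9$.* We descend to a quadratic field, as in [4]. The group ${\rm Gal}(M/\mathbf Q)$ is a semidirect product $H\rtimes P$ with $P$ a 2-group. If $\#H$ is prime, then $P$ acts on $H$ through a cyclic group, which has order at most 2. Dividing by the kernel of this action, we obtain a cyclic extension of odd prime degree of a quadratic subfield of $\mathbf Q(\zeta_8,\sqrt l)$. It is tame and unramified outside 6.

These quadratic fields have class number 1 or 2. The multiplicative groups of their residue fields over 2 and 3 are 2-groups, with the exception of $\mathbf F_4^*$, which is generated by $\zeta_3$ or $\eta$. So no such extension exists.

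**Case $N=18$.** Since $F_{18}\subset K$, we have $[L_N:K]<9$. This contradicts (b).

**Case $N=20$.** By (b) we have $[K:\mathbf Q]<32$, so $K=F_{10}$. By (a), $\delta_M=\delta_K<4\sqrt{10}<13.3$. This contradicts the table.

**Case $N=24$.** By (a) the extension $M/K$ is unramified. The field $\mathbf Q(\zeta_{24})$ has class number 1. So Lemma 4.2 gives $[K:\mathbf Q]=16$ and $\delta_M<11.7$. This contradicts the table.

**Case $N=36$.** By (b) and the degree bound, $K=F_{18}$ and $\#H=9$. The extension $M/K$ is tame at 3, hence unramified at 3. By (a), the field $M$ has degree 144 and $\delta_M=\delta_K<4\sqrt{18}<17.4$. This contradiction proves the proposition.

## 5. The levels 16, 18, 20, 24 and 36.

Throughout this section $A$ is a simple abelian variety of level dividing $N$. We write $W$ for an irreducible constituent of $V\otimes\overline{\mathbf Q}_2$ and $d$ for its dimension. By Corollary 2.4 and Proposition 4.3, the group $G$ acts on $T$ through a pro-2 group. By Proposition 3.3 (i), the variety $A$ has potentially good reduction at 2.

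**Case $N=18$.** Since $A$ is semi-stable at 2, its reduction there is good. Proposition 3.3 (ii) shows that $A$ does not exist.

**Case $N=16$.** By Proposition 3.1 and Lemma 4.1 we have $d^2\le{\rm rank}\,R\le\#\Gamma_{16}\le8$. Since $J_0(16)=0$, Proposition 3.2 shows that $A$ does not exist.

**Case $N=24$.** By Lemma 4.2 and Proposition 3.1, the algebra ${\rm End}(W)$ is spanned by the elements $c^a\varphi^j$ and $c^a\varphi^j(\sigma-1)$ with $a\in\{0,1\}$. The powers of $\varphi$ span a space of dimension at most $d$.

Since $A$ is semi-stable at 3, we have $(\sigma-1)^2=0$. So $(\sigma-1)W$ has dimension at most $d/2$. It is stable under $\varphi$, because $\varphi$ normalizes the inertia group. Hence the elements $\varphi^j(\sigma-1)$ span a space of dimension at most $d/2$.

We find $d^2\le2(d+d/2)$, so $d\le3$. By Proposition 3.2, the variety $A$ is isogenous to $J_0(24)$.

For $N=20$ and 36, the variety $A$ has depth 0 and potentially good reduction at 2. By Propositions 2.2 (iii) and 3.1 (i), the group $G_2^2$ has trivial image in the 2-group $\Gamma(A)$. So the quadratic subfields of the field cut out by $\Gamma(A)$ lie in $\mathbf Q(i,\sqrt5)$ and $\mathbf Q(i,\sqrt3)$ respectively.

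**Case $N=20$.** Let $\tau\in G_5^0$ generate the tame inertia group. The elements $c$ and $\tau$ generate ${\rm Gal}(\mathbf Q(i,\sqrt5)/\mathbf Q)$. They therefore generate the group $\Gamma(A)$ and the algebra $R$.

Put $\nu=\tau-1$. Since $c^2=1$ and $\nu^2=0$, the element $c\nu+\nu c$ commutes with $c$ and $\nu$. So it is a scalar on $W$, and ${\rm End}(W)$ is spanned by $1,c,\nu,c\nu$. Hence $d\le2$, and $A$ is isogenous to $J_0(20)$.

**Case $N=36$, under GRH.** The elements $\varphi$ and $\sigma$ generate ${\rm Gal}(\mathbf Q(i,\sqrt3)/\mathbf Q)$, and hence $\Gamma(A)$. So $\langle\sigma\rangle$ is normal in $\Gamma(A)$. Its fixed field is cyclic over $\mathbf Q$, is unramified outside 2 and has breaks less than 2. It is therefore contained in $\mathbf Q(i)$.

Thus $R$ is spanned by the elements $\sigma^j$ and $\varphi\sigma^j$. This gives $d^2\le2d$, so $A$ is isogenous to $J_0(36)$. Theorem 1.2 is proved.

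**Proof of Theorem 1.1.** If $X_0(N)$ has positive genus, then $J_0(N)$ is non-zero, and its level divides $N$ by Lemma 2.1. If the genus is 0, then $N$ divides one of 7, 10, 12, 13, 16, 18 and 25.

The cases 7, 13 and 25 are [18, Thms. 1.1 and 1.3]. The cases 16 and 18 were treated above. The cases 10 and 12 follow from Theorem 1.2, because $J_0(20)$ and $J_0(24)$ have level exactly 20 and 24.

**Proof of Theorem 1.3 (i).** Let $A$ be simple, with good reduction outside 2 and depth $r<5/4$. Its level divides $2^{9/2}$. So $d^2\le\#\Gamma_{2^{9/2}}=16$.

Suppose that $r>0$. Choose a constituent $W'$ of $T_3A\otimes\overline{\mathbf Q}_3$ on which $G_2^r$ acts non-trivially. The quotient of $W'$ by its $G_2^r$-invariants is a $G_2$-module of some dimension $t$ with $1\le t\le d\le4$. Its Swan conductor $tr$ is an integer. No fraction with denominator at most 4 lies strictly between 1 and $5/4$.

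So in any case $r\le1$, and $N(A)$ divides 16. This contradicts Theorem 1.1.

## 6. Wild ramification at 3.

**Proposition 6.1.** *Let $N=2\cdot3^b$ with $2\le b<3$. Assume that $N\le20$ or that GRH holds. Then every abelian variety of level dividing $N$ is zero.*

**Proof.** We show that $L=L_N$ is tame at 3. This suffices, because the kernel of ${\rm GL}(T)\to{\rm GL}(T/2T)$ is a pro-2 group. So an abelian variety of level dividing $N$ then has depth 0 at 3, and its level divides 18.

The degree $n=[L:\mathbf Q]$ is finite by the table. Suppose that $L$ is wild at 3. Let $m$ be its tame ramification index, and let $j$ be its first positive break in the lower numbering. The corresponding upper break is $u=j/m<1/2$. So the denominator $t$ of $u$ exceeds 2.

A generator of tame inertia acts on $D_j/D_{j+1}$ as multiplication by a root of unity of order $t$; see [21, IV §2]. So $D_j/D_{j+1}$ is a vector space over $\mathbf F_3(\zeta_t)\ne\mathbf F_3$. Since $F_{18}\subset L$, we get $n=144k$ for an integer $k$.

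We record two special cases. If $k\le2$, the wild inertia group has order 9. Then $u$ is the only positive break, $t$ divides 8, and $u\le3/8$. If $k=1$, then $m=4$ and $u=1/4$.

If $N\le20$, then $n<288$ and $k=1$. This forces $b\ge5/2$, which contradicts $N\le20$.

Now assume GRH. The field $\mathbf Q(\zeta_3,\sqrt[3]2)$ is tame at 2 and has largest break $1/2$ at 3. So $L'=L(\sqrt[3]2)$ has degree $3n$ and lies in $L_{54}$. Since $4\sqrt{54}<29.4$, we have $3n<2400$ and $k\le5$.

Let $w$ be the order of the wild inertia group of $L'$ at 2. Since 2 is inert in $\mathbf Q(\zeta_3)$, the number $w$ divides $8k$. By (1), the exponents of 2 in $\delta_L$ and $\delta_{L'}$ are less than $5/2-1/w$. As $w\le32$, we obtain
$$\delta_{L'}<2^{79/32}\,3^{3/2}<28.8 .$$
Hence $3n<1000$ and $k\le2$.

If $k=2$, then $L$ has degree 288 and
$$\delta_L<2^{39/16}\,3^{1+\frac38\cdot\frac89}<23.5 .$$
If $k=1$, then $L'$ has degree 432. At 3 its groups $D^v$ have order 108 for $v=0$, order 27 for $0<v\le1/4$ and order 3 for $1/4<v\le1/2$. So
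$$\delta_{L'}<2^{19/8}\,3^{151/108}<24.2 .$$
Both estimates contradict the table. This proves the proposition.

**Proof of Theorem 1.3 (ii).** A level $N\le20$ with some exponent at least 2 has one of five forms.

- The levels $2^a$ with $a<9/2$ are excluded by part (i).
- The levels $2^a\cdot3$ with $a<3$ are proper divisors of 24. They are excluded by Theorem 1.2.
- The levels $3^b$ with $b<3$ are proper divisors of 27. They are excluded by Verhoek's unconditional theorem [24].
- The levels $2\cdot3^b$ are excluded by Proposition 6.1.
- The level 20 is covered by Theorem 1.2.

## 7. The case $N=5^{5/2}$.

In this section we assume GRH. The Jacobian $J$ has good reduction outside 5. Its 2-torsion points generate the splitting field $\mathbf Q(\zeta_5,\sqrt[5]2)$ of $4x^5+1$. They form the 4-dimensional absolutely irreducible module of its Galois group, which has order 20. Since $2^4\not\equiv1\pmod{25}$, the largest break of this field at 5 is $1/4$. So $N(J)=5^{5/2}$.

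Put $N=5^{5/2}$, $L=L_N$ and $\Gamma=\Gamma_N$. Let $Q={\rm Gal}(L/\mathbf Q(\zeta_5,\sqrt[5]2))$.

**Proposition 7.1.** *The group $Q$ is a finite 2-group, and $\Gamma$ has a normal subgroup $C$ of order 5. The inertia group at 2 in $\Gamma$ is $C\times Q$.*

**Proof.** Since $4\cdot5^{5/4}<30$, we have $[L:\mathbf Q]<2400$. The square roots of the units of $\mathbf Z[\frac15,\zeta_5]$ generate the field
$$F=\mathbf Q(\zeta_5,i,\sqrt\eta,\sqrt{1-\zeta_5}).$$
It is Galois of degree 32 over $\mathbf Q$ and lies in $L$. So $F'=F(\sqrt[5]2)\subset L$ has degree 160, and $m=[L:F']$ is at most 14.

*Step 1. We have $m\le6$.* If 5 does not divide $m$, the wild inertia group at 5 has order 5. Then $\delta_L<4\cdot5^{6/5}<27.6$. If $m=5$ or 10, the wild inertia group at 2 has order at most 16, because 2 is inert in $\mathbf Q(\zeta_5)$. Then $\delta_L<2^{31/16}5^{5/4}<28.7$. In both cases $[L:\mathbf Q]<1000$.

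*Step 2. We have $m\ne3,6$.* Otherwise $\Gamma$ has a normal Sylow subgroup of order 3. By the Schur–Zassenhaus theorem it then has a quotient that is cyclic of order 3 or isomorphic to $S_3$. So one of $\mathbf Q(i)$, $\mathbf Q(\sqrt5)$ and $\mathbf Q(\sqrt{-5})$ has a cyclic cubic extension unramified outside 10.

The class numbers of these fields are 1, 1 and 2. Their residue fields over 2 and 5 are $\mathbf F_2$, $\mathbf F_4$ and $\mathbf F_5$, and $\mathbf F_4^*$ is generated by $\eta$. By class field theory no such extension exists.

*Step 3. We have $m\ne5$.* Otherwise $S={\rm Gal}(L/F)$ is abelian of order 25, and $\Gamma=S\rtimes P$ with $P$ a 2-group. Either $S$ is cyclic, or it is a plane over $\mathbf F_5$ with the stable line ${\rm Gal}(L/F')$. In the second case it is a sum of two stable lines, by Maschke's theorem. So the commutator subgroup of $P$ acts trivially on $S$.

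The largest abelian subfield of $F$ is $\mathbf Q(\zeta_{20})$. We thus obtain an abelian extension of degree 25 of $\mathbf Q(\zeta_{20})$ inside $L$. Its conductor divides $\mathfrak f=(1+i)\lambda^2$, where $\lambda=1-\zeta_5$.

The class number of $\mathbf Q(\zeta_{20})$ is 1, and the 5-part of $(\mathbf Z[\zeta_{20}]/\mathfrak f)^*$ has order 125. Consider the units
$$\zeta_5=1-\lambda,\qquad 1-i\zeta_5=(1-i)\Big(1+\frac{i}{1-i}\lambda\Big).$$
At the two primes over 5 we have $i\equiv2$ and $i\equiv-2$. The coefficients of $\lambda$ give the independent vectors $(-1,-1)$ and $(3,1)$ of $\mathbf F_5^2$. So the 5-part of the ray class group has order at most 5, a contradiction.

*Step 4.* We now know that $m$ divides 4. So $Q$ is a 2-group. The Sylow 5-subgroup $C$ of ${\rm Gal}(L/F)$ is unique, hence normal in $\Gamma$. It follows that ${\rm Gal}(L/\mathbf Q(\zeta_5))=C\times Q$.

The inertia group at 2 lies in $C\times Q$. It contains $C$, because $\sqrt[5]2\in L$. By $(*)$, the inertia field at 2 of the 2-extension $L^C$ is cyclic over $\mathbf Q$. It is unramified outside 5, so it equals $\mathbf Q(\zeta_5)$. This proves the proposition.

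**Proposition 7.2.** *Let $B$ have level dividing $N$, and let $M\subset B[2]$ be a Galois submodule with $M^C=0$. Then $Q$ acts trivially on $M$.*

**Proof.** The action of $C$ makes $M$ a vector space over $\mathbf F_{16}$, and $Q$ acts linearly. Suppose that this action is not trivial. Then $M$ has an $\mathbf F_{16}[Q]$-subquotient $M'$ of dimension 2 on which $Q$ acts non-trivially. This action is unipotent. So $M'$ is free of rank 1 over $\Lambda=\mathbf F_{16}[t]/(t^2)$, and $C\times Q$ acts through $\Lambda^*$.

Put $k=\overline{\mathbf F}_2$. By Proposition 7.1, the module $M'$ is a subquotient of $B[2]$ for the inertia group at 2. It therefore comes from a finite flat group scheme killed by 2 over the Witt ring of $k$. It has no trivial subquotient, so this group scheme and its Cartier dual are connected.

The theory of Fontaine and Laffaille [10, §§6, 9] applies to such group schemes also for $p=2$. It attaches to $M'$ an 8-dimensional $k$-vector space $D$, a subspace $D^1$ and a Frobenius-semilinear bijection
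$$\phi:\ D/D^1\oplus D^1\longrightarrow D .$$
The functor from these objects to Galois modules is exact and fully faithful, and their morphisms are strict for the filtration.

In particular $\Lambda$ acts on $D$. Write $D=\bigoplus_{j\in\mathbf Z/4\mathbf Z}D_j$ according to the embeddings of $\mathbf F_{16}$ in $k$. The map $\phi$ carries $D_j/D_j^1\oplus D_j^1$ onto $D_{j+1}$, so every $D_j$ has dimension 2.

The kernel and the image of $t$ agree on $M'$. They therefore agree on $D$ and on $D^1$. So $D_j$ and $D_j^1$ are free over $k[t]/(t^2)$, and $D_j^1$ is either 0 or $D_j$.

Thus $\phi^4$ is a semilinear bijection of the rank 1 module $D_0$. By Lang's theorem it fixes a generator $e$. The $k$-span of $e,\phi e,\phi^2e,\phi^3e$ is a subobject complementary to $tD$. So $M'$ is a semisimple module over $C\times Q$. The normal 2-subgroup $Q$ then acts trivially on it. This contradiction proves the proposition.

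**Proof of Theorem 1.4.** (i) Let $A$ have level dividing $N$. Replacing $A$ by $A\times J$, we may assume that $J$ is a factor of $A$.

The sum of the elements of $C$ is a central idempotent $\epsilon$ of $R/2R$. It lifts to a central idempotent of $R$. This lift cuts out a direct summand of $T$ on which $G$ acts through a pro-2 group. By Proposition 3.3 (ii) that summand is zero. Hence $\epsilon=0$ and $(R/2R)^C=0$.

By Propositions 3.1 and 7.2, the group $Q$ has trivial image in $R/2R$. So $R/2R$ is a quotient of $\mathbf F_2[\Gamma/Q]/(\epsilon)$, which has dimension 16. The factor $J$ already contributes a matrix algebra of dimension 16 to $R\otimes\mathbf Q_2$. Therefore $V$ is a sum of copies of $T_2J\otimes\mathbf Q_2$. By Faltings' theorem [8], the variety $A$ is isogenous to a power of $J$.

(ii) Consider the integers $M$ for which $X_0(M)$ has positive genus. Those that are minimal for divisibility are 125 and the integers listed in the theorem. The listed integers occur as the levels of the varieties $J_0(M)$, by Lemma 2.1. The number $5^{5/2}$ is the level of $J$, and it divides 125. No listed number divides another.

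It remains to show that the level of a non-zero abelian variety $A$ is divisible by a listed number. Let $M$ be the integer obtained by rounding down the exponents of $N(A)$. If $X_0(M)$ has positive genus, we are done. Otherwise $N(A)\ne M$ by Theorem 1.1, so $M$ is not squarefree. There are four possibilities.

- If $M=4$, 8 or 16, then $N(A)$ is a proper divisor of 32. This is excluded by Verhoek's theorem on $J_0(32)$ in [24].
- If $M=12$, then $N(A)$ is a proper divisor of 24. This is excluded by Theorem 1.2.
- If $M=9$ or 18, then $N(A)$ divides $2\cdot3^b$ for some $b<3$. This is excluded by Proposition 6.1.
- If $M=25$, then $N(A)=5^c$, and part (i) shows that $c\ge5/2$.

This proves the theorem.
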